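\documentclass[aps,pre,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Properties of a moving reaction front in a reaction-subdiffusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the front between initially separated reactants in the fractional reaction-subdiffusion model of $A+B\to C$. The exponent $0<\gamma<1$, the initial concentrations and the two subdiffusion coefficients are arbitrary, and neither a scaling ansatz nor a quasistatic approximation is used. We obtain an exact equation for the location of the front, and prove that the reactant profiles approach the G\'alfi-R\'acz form with explicit amplitudes. We then show that the accepted rule, by which subdiffusive scaling follows from diffusive scaling upon setting $t\to t^\gamma$, fails whenever the front moves. The reaction term decays with the exponent $1-\gamma(2-\gamma)/3$ instead of $1-\gamma/3$, it changes sign behind the front, and the front leaves an algebraically decaying wake.
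\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

When two reactants start on opposite sides of a plane and meet only by diffusion, they react in a layer much thinner than the region from which they are drawn. G\'alfi and R\'acz found by a scaling argument that in mean field theory this reaction zone has width $t^{1/6}$, that the concentrations in it decay as $t^{-1/3}$, and that the reaction rate decays as $t^{-2/3}$~\cite{galfi}. Their picture was confirmed experimentally~\cite{koo} and extended to unequal diffusion coefficients by a quasistatic argument~\cite{koza}. The scaling of the reaction zone has been proved for the symmetric front, which stays at rest~\cite{schenkel,baalen}, and the profiles outside it have been established for unequal coefficients as well~\cite{crooks}.

In gels and disordered materials the motion is often \emph{subdiffusive}, with a mean square displacement proportional to $t^\gamma$ and $0<\gamma<1$~\cite{metzler}. Yuste, Acedo and Lindenberg~\cite{yal} and Lindenberg and Yuste~\cite{ly} described the front in such a medium by fractional equations in which, following Seki \emph{et al.}~\cite{seki}, the same memory acts on the motion and on the reaction. They took equal subdiffusion coefficients and assumed scaling forms with a width $t^\alpha$, concentrations $t^{-\theta}$ and a reaction term $t^{-\mu}$. Counting powers of $t$ then gave
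\begin{equation}
\alpha=\frac{\gamma}{6},\qquad \theta=\frac{\gamma}{3},\qquad \mu=1-\frac{\gamma}{3},
\label{old}
\end{equation}
which amounts to replacing $t$ by $t^\gamma$ in the diffusive laws for the concentrations. Koszto{\l}owicz and Lewandowska later allowed unequal coefficients. Assuming the widths of the zones, they derived an equation for the location of the front in a quasistatic approximation~\cite{kl}. To our knowledge the scaling forms have not been deduced from the fractional equations themselves.

There is a reason for caution. Unless the supplies of the two reactants balance exactly the front travels, whereas the memory is attached to a fixed point in space. Such a point sees the reaction zone go by in a time much shorter than $t$, and afterwards it remembers having been occupied by the other species. Counting powers of $t$ accounts for neither effect.

Here we solve the long-time problem without these assumptions, for arbitrary positive coefficients and initial concentrations. The first two exponents in Eq.~(\ref{old}) turn out to hold in all cases, and the third only for a front at rest. Section~\ref{evolution} contains the proofs. Its main outcomes are Eq.~(\ref{front}) for the location of the front, Eq.~(\ref{inner}) for the reactants, Eqs.~(\ref{cmoving})--(\ref{exponents}) for the product and the reaction term, and Eq.~(\ref{wake}) for the wake. In Sec.~\ref{comparisons} we set these against earlier results, and in Sec.~\ref{endnotes} we comment on their scope.

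\section{Evolution of the front}
\label{evolution}

The concentrations $a(x,t)$ and $b(x,t)$ obey
\begin{equation}
\label{model}
\begin{array}{rcl}
\partial_t a&=&{}_0D_t^{1-\gamma}\left\{K_Aa_{xx}-kab\right\},\\
\noalign{\smallskip}
\partial_t b&=&{}_0D_t^{1-\gamma}\left\{K_Bb_{xx}-kab\right\},
\end{array}
\end{equation}
where $K_A,K_B,k>0$, subscripts $x$ denote derivatives, and
\begin{equation}
{}_0D_t^{1-\gamma}=\partial_t I^\gamma,\qquad
I^\gamma f(t)=\frac{1}{\Gamma(\gamma)}\int_0^t dt'\,\frac{f(t')}{(t-t')^{1-\gamma}} .
\end{equation}
The initial values $(a_{\rm in},b_{\rm in})$ are $(a_0,0)$ for $x<0$ and $(0,b_0)$ for $x>0$. The model of Refs.~\cite{yal,ly} is the case $K_A=K_B$. The reaction term is
\begin{equation}
R_\gamma=k\,{}_0D_t^{1-\gamma}(ab)=\partial_tc,\qquad c=I^\gamma(kab),
\label{rate}
\end{equation}
so that $c(x,t)$ is the net amount of product formed at $x$ up to time $t$.

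We work with bounded solutions of the time-integrated equations
\begin{equation}
a=a_{\rm in}+I^\gamma(K_Aa_{xx}-kab),\qquad b=b_{\rm in}+I^\gamma(K_Bb_{xx}-kab),
\label{integrated}
\end{equation}
with derivatives taken in the sense of distributions. For $\Lambda\ge0$ the linear equation $f=f_{\rm in}+I^\gamma(Kf_{xx}-\Lambda f+g)$ has the solution $f=Sf_{\rm in}+P*g$, where the first convolution is in space and the second in space and time. The kernels $S$ and $P$ have the Fourier-Laplace transforms $s^{\gamma-1}/(s^\gamma+Kq^2+\Lambda)$ and $1/(s^\gamma+Kq^2+\Lambda)$. Both kernels are nonnegative, because these transforms are integrals over $r>0$ of the Gaussians $e^{-r(Kq^2+\Lambda)}$ times the completely monotone functions $s^{\gamma-1}e^{-rs^\gamma}$ and $e^{-rs^\gamma}$. Also $\int P\,dx\le t^{\gamma-1}/\Gamma(\gamma)$ and $S1+P*\Lambda=1$. With $\Lambda\ge k\max(a_0,b_0)$, Eq.~(\ref{integrated}) becomes
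\begin{equation}
a=S_Aa_{\rm in}+P_A*[(\Lambda-kb)a],\qquad b=S_Bb_{\rm in}+P_B*[(\Lambda-ka)b].
\label{mild}
\end{equation}
The right sides preserve the properties
\begin{equation}
0\le a\le a_0,\qquad 0\le b\le b_0,\qquad a_x\le0\le b_x .
\label{monotone}
\end{equation}
Picard iteration therefore converges on every finite time interval to the unique bounded solution, which is continuous for $t>0$ and satisfies Eq.~(\ref{monotone}).

We abbreviate $\nu=\gamma/2$. A change of variables shows that
\begin{equation}
a(x,t;k)=a(xt^{-\nu},1;kt^\gamma),
\label{similarity}
\end{equation}
and likewise for $b$ and $c$. The limit $t\to\infty$ is thus the limit $k\to\infty$ at $t=1$. We carry out the proofs in the second form, with $\epsilon=k^{-1/3}$, and state the results in the first. The notation $f\lesssim g$ means that $f/g$ is bounded above independently of $k$, and $\|\cdot\|_p$ is the $L^p$ norm on a window $|x|\le X$. Unless stated otherwise, bounds refer to an arbitrary fixed window and to times in a fixed compact part of $(0,\infty)$.

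\subsection{Bounds independent of reaction constant}
\label{bounds}

We begin with an $L^1$ estimate of the type used for fast reactions with ordinary diffusion~\cite{crooks,seidman}. Let $(\bar a,\bar b)$ be a solution with the same $k$ and other initial concentrations. We subtract the two versions of Eq.~(\ref{mild}), write $ab-\bar a\bar b=b(a-\bar a)+\bar a(b-\bar b)$, and take absolute values. Since the kernels are nonnegative, iteration gives $|a-\bar a|\le f$ and $|b-\bar b|\le g$, where
\begin{equation}
\begin{array}{rcl}
f&=&|a_{\rm in}-\bar a_{\rm in}|+I^\gamma(K_Af_{xx}-kbf+k\bar ag),\\
\noalign{\smallskip}
g&=&|b_{\rm in}-\bar b_{\rm in}|+I^\gamma(K_Bg_{xx}+kbf-k\bar ag).
\end{array}
\end{equation}
The terms containing $k$ cancel in the sum. As $({\rm sech}\,x)''\le{\rm sech}\,x$, the quantity $Y(t)=\int(f+g)\,{\rm sech}\,x\,dx$ satisfies $Y\le Y(0)+\max(K_A,K_B)I^\gamma Y$. Iterating this inequality we find
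\begin{equation}
\|a-\bar a\|_1+\|b-\bar b\|_1\lesssim|a_0-\bar a_0|+|b_0-\bar b_0| .
\label{stability}
\end{equation}
If $K_A=K_B$, then $f+g$ solves the equation without reaction, and Eq.~(\ref{stability}) also holds in the maximum norm.

This controls the time dependence. The solution with reaction constant $\lambda k$, multiplied by $\lambda$, is the solution with constant $k$ and initial concentrations $\lambda a_0$ and $\lambda b_0$. Replacing $k$ by $\lambda k$ therefore changes the solution by $O(|\lambda-1|)$ in the norm $\|\cdot\|_1$. The same is true of the dilation $x\to\lambda x$, because $a$ and $b$ are bounded and monotone. By Eq.~(\ref{similarity}) a change of time is a combination of these two operations, so
\begin{equation}
\|a(t)-a(t')\|_1+\|b(t)-b(t')\|_1\lesssim|t-t'| .
\label{timeL1}
\end{equation}
We may now apply $I^{1-\gamma}$ to Eq.~(\ref{integrated}) and differentiate. For every $t>0$ this gives
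\begin{equation}
\mathcal Da=K_Aa_{xx}-kab,\qquad \mathcal Db=K_Bb_{xx}-kab,
\label{caputo}
\end{equation}
with the fractional derivative in Marchaud's form~\cite{samko},
\begin{equation}
\mathcal Df(t)=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty dr\,\frac{f(t)-f(t-r)}{r^{1+\gamma}},
\qquad f(t)\equiv f_{\rm in}\ \ {\rm for}\ t\le0 .
\label{marchaud}
\end{equation}
Fix $p$ with $1<p<1/\gamma$. Equations (\ref{monotone}) and (\ref{timeL1}) imply $\|a(t)-a(t-r)\|_p\lesssim\min(r^{1/p},1)$, and likewise for $b$. Hence
\begin{equation}
\|\mathcal Da\|_p+\|\mathcal Db\|_p\lesssim1 .
\label{Lp}
\end{equation}
This bound will take the place of the quasistatic hypothesis.

As in Refs.~\cite{koza,kl}, we introduce
\begin{equation}
u=a-b,\qquad v=K_Aa-K_Bb .
\end{equation}
Since $v_{xx}=\mathcal Du$ and $v$ is bounded, $v_x$ is bounded and H\"older continuous in $x$, uniformly in $k$. By Eq.~(\ref{monotone}), $|v_x|=K_A|a_x|+K_B|b_x|$. Using this and integrating Eq.~(\ref{caputo}) over the window, we obtain
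\begin{equation}
|a_x|+|b_x|\lesssim1,\qquad \|kab\|_1\lesssim1 .
\label{gradient}
\end{equation}
A bounded function of bounded slope that reaches a height $h$ has $L^1$ norm $\gtrsim h^2$. Together with Eq.~(\ref{timeL1}) this gives the first line of
\begin{equation}
|a(x,t)-a(x,t')|+|b(x,t)-b(x,t')|\lesssim
\begin{cases}|t-t'|^{1/2}&\text{in general},\\ |t-t'|&\text{if }K_A=K_B.\end{cases}
\label{timesup}
\end{equation}
The second line follows by repeating the derivation of Eq.~(\ref{timeL1}) in the maximum norm, with Eq.~(\ref{gradient}) used for the dilation.

We also need a bound on the whole line. Multiply the equation for $a$ in Eq.~(\ref{integrated}) by a smooth cutoff equal to one on $[0,L]$ and to zero outside $[-1,L+1]$, and integrate by parts. This bounds $I^\gamma\int_0^Lkab\,dx$ independently of $k$ and $L$. The equation for $b$ does the same for $x<0$. The kernel of $I^\gamma$ is bounded below on finite intervals, so for any fixed $T$
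\begin{equation}
\int_0^Tdt\int_{-\infty}^\infty dx\;ab\lesssim\epsilon^3 .
\label{total}
\end{equation}
The representation $a=S_Aa_{\rm in}-P_A*(kab)$, with $\Lambda=0$, then shows that the integral of $|a-a_{\rm in}|$ over the same strip is bounded independently of $k$. The same holds for $|b-b_{\rm in}|$.

\subsection{Depletion zone and location of the front}
\label{depletion}

By Eqs.~(\ref{gradient}) and (\ref{timesup}), $(a,b)$ converges locally uniformly for $t>0$ along some sequence $k\to\infty$. We call the limit $(a_\infty,b_\infty)$, and denote the limits of $u$ and $v$ by $U$ and $V$. They satisfy $a_\infty b_\infty=0$, $U=u_{\rm in}+I^\gamma V_{xx}$ and $\mathcal DU=V_{xx}$. Let $\beta(v)$ equal $v/K_A$ for $v\ge0$ and $v/K_B$ for $v\le0$, and let $m=\min(K_Aa,K_Bb)$. Then
\begin{equation}
U=\beta(V),\qquad u=\beta(v)+\left(K_A^{-1}-K_B^{-1}\right)m,\qquad K_AK_B\,ab=m(m+|v|).
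\label{algebra}
\end{equation}

For any $k$ the difference $d=v-V$ satisfies $u-U=I^\gamma d_{xx}$. Both $d$ and $u-U$ are bounded and, by Fatou's lemma, integrable over the strip $0<t<T$. The kernel of $I^\gamma$ is a positive superposition of decaying exponentials, and is therefore positive definite. A Fourier transformation in $x$ thus gives $\iint(u-U)\,d\le0$. Since $[\beta(v)-\beta(V)]\,d\ge d^2/\max(K_A,K_B)$, it follows that $\iint d^2\lesssim\iint m|d|$. With Eqs.~(\ref{total}) and (\ref{algebra}) this yields
\begin{equation}
\int_0^Tdt\int_{-\infty}^\infty dx\,(d^2+m^2)\lesssim\epsilon^3 .
\label{energy}
\end{equation}
The limit is therefore the same along all sequences. By Eq.~(\ref{similarity}) it depends only on $\xi=xt^{-\nu}$, and we write $a_\infty=\mathcal A(\xi)$ and $b_\infty=\mathcal B(\xi)$. At $t=1$ the function $V$ is continuously differentiable, $v_x\to V_x$ locally uniformly, and $V$ is nonincreasing from $K_Aa_0$ to $-K_Bb_0$.

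The profiles can be expressed through the Wright functions
\begin{equation}
H(y)=\sum_{n=0}^\infty\frac{(-y)^n}{n!\,\Gamma(1-\nu n)},\qquad
N(y)=\sum_{n=0}^\infty\frac{(-y)^n}{n!\,\Gamma(\nu-\nu n)} ,
\label{wright}
\end{equation}
the first of which is the Fox function of Ref.~\cite{ly}. We use the following known properties~\cite{wright}. For $x\ge0$ the Laplace transforms of $H(xt^{-\nu})$ and $t^{\nu-1}N(xt^{-\nu})$ are $s^{-1}e^{-xs^\nu}$ and $s^{-\nu}e^{-xs^\nu}$. For $y\ge0$ one has $H>0$ and $H'<0$. Both functions and their derivatives decay faster than exponentially as $y\to+\infty$.

The zeros of $V(x,1)$ form an interval $[\xi_-,\xi_+]$. Reflecting $x$ and exchanging the species if necessary, we may suppose that $K_f\equiv\xi_+\ge0$. A point $x>K_ft^\nu$ has then held only $B$ throughout its past, so $\mathcal Db_\infty=K_B\partial_x^2b_\infty$ there. We claim that
\begin{equation}
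\mathcal B(\xi)=b_0\left[1-\frac{H(\xi/\sqrt{K_B})}{H(K_f/\sqrt{K_B})}\right],\qquad \xi\ge K_f .
\label{Bprofile}
\end{equation}
Indeed, the difference $f(\xi)$ of the two sides solves the same equation with zero initial value, and vanishes at $K_f$ and at infinity. It is twice differentiable because $\mathcal Df$ is continuous. At a positive maximum Eq.~(\ref{marchaud}) would give $\mathcal Df>0\ge f''$, a contradiction, and a negative minimum is excluded in the same way. Consequently
\begin{equation}
J\equiv-V_x(K_f,1)=-\sqrt{K_B}\,b_0\,\frac{H'(K_f/\sqrt{K_B})}{H(K_f/\sqrt{K_B})}>0 .
\label{J}
\end{equation}
Since $V_x$ is continuous, $\xi_-=\xi_+$. The two species are thus separated by the single point $x_f(t)=K_ft^{\gamma/2}$.

To decide when this point moves we use an identity that will be needed again below. Let $\beta_0(x)$ equal $1/K_A$ for $x<x_0$ and $1/K_B$ for $x>x_0$, and suppose that bounded functions $f$, $E$ and $f_0(x)$ satisfy $\beta_0f+E=f_0+I^\gamma f_{xx}$. We take the Laplace transform, denoted by a tilde, multiply by $\exp(-s^\nu\sqrt{\beta_0}\,|x-x_0|)$, and integrate twice by parts. The result is
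\begin{equation}
\left(K_A^{-1/2}+K_B^{-1/2}\right)\tilde f(x_0,s)
=s^\nu\int_{-\infty}^\infty dx\,e^{-s^\nu\sqrt{\beta_0}\,|x-x_0|}\left[\frac{f_0(x)}{s}-\tilde E(x,s)\right].
\label{identity}
\end{equation}
We apply this with $x_0=0$, $s=1$, $f=V$ and $f_0=u_{\rm in}$. The term containing $f_0$ equals
\begin{equation}
\Delta=\sqrt{K_A}\,a_0-\sqrt{K_B}\,b_0 .
\end{equation}
The value $V_0=V(0,t)$ is constant in time, and $E$ equals $(K_A^{-1}-K_B^{-1})V$ for $0<x<x_f(t)$ and zero elsewhere. If $K_f=0$, then $V_0=E=0$ and so $\Delta=0$. If $K_f>0$, then $V_0>0$ and $E\ge-V_0/K_B$, which gives $\Delta\ge V_0/\sqrt{K_A}>0$. Hence the front is at rest if and only if $\Delta=0$, and our convention $K_f\ge0$ is the convention $\Delta\ge0$.

It remains to find $\mathcal A$ and $K_f$. Since $V=K_AU+(K_A-K_B)b_\infty$, we have
\begin{equation}
U=u_{\rm in}+I^\gamma\left[K_AU_{xx}+(K_A-K_B)\,\partial_x^2b_\infty\right].
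\end{equation}
This is a linear equation whose source is known from Eq.~(\ref{Bprofile}). The measure $\mathcal B''$ consists of a density on $\xi>K_f$ and a point mass at $K_f$, with total weight zero. The Green function has the Laplace transform $e^{-|x|s^\nu/\sqrt{K_A}}/(2\sqrt{K_A}\,s^\nu)$. Inverting, we obtain for $0\le\xi\le K_f$
\begin{equation}
\mathcal A(\xi)=-b_0+\frac{a_0+b_0}{2}\,H\!\left(\frac{\xi}{\sqrt{K_A}}\right)+\frac{b_0}{2}\,\mathcal M(\xi,K_f),
\label{Aprofile}
\end{equation}
where
\begin{eqnarray}
\mathcal M(\xi,y)&=&\frac{K_A-K_B}{\sqrt{K_A}\,K_B\,H(y/\sqrt{K_B})}
\int_y^\infty d\eta\,\left[\mathcal N(\xi,y)-\mathcal N(\xi,\eta)\right]H''\!\left(\frac{\eta}{\sqrt{K_B}}\right),\\
\mathcal N(\xi,\eta)&=&\int_0^1\frac{dr}{r^\nu(1-r)^{1-\nu}}\,
N\!\left(\frac{|\xi-\eta r^\nu|}{\sqrt{K_A}\,(1-r)^\nu}\right).
\end{eqnarray}
For $\xi<0$ the function $H$ in Eq.~(\ref{Aprofile}) is replaced by $2-H(|\xi|/\sqrt{K_A})$. The condition $\mathcal A(K_f)=0$ now gives the exact equation for the front,
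\begin{equation}
\frac{a_0}{b_0}=\frac{2-\mathcal M(K_f,K_f)}{H(K_f/\sqrt{K_A})}-1 .
\label{front}
\end{equation}

Equation (\ref{front}) has only one nonnegative root. To see this, let $a_0$ increase from $b_0\sqrt{K_B/K_A}$ with the other parameters fixed. The true $K_f$ starts at zero and varies continuously, by Eqs.~(\ref{stability}) and (\ref{Bprofile}). It is unbounded because the right side of Eq.~(\ref{front}) is continuous in $K_f$. Every nonnegative number is therefore the true $K_f$ for some $a_0$, and it can solve Eq.~(\ref{front}) for that $a_0$ only.

\subsection{Reaction zone and scaling of the reactants}
\label{zone}

We set $t=1$ and $X=K_f+2$. For large $k$, Eq.~(\ref{J}), monotonicity and the convergence of $v_x$ show that $v$ has a single zero $x_*$, that $x_*\to K_f$, and that
\begin{equation}
|v(x)|\gtrsim\min(|x-x_*|,1).
\label{slope}
\end{equation}
By Eqs.~(\ref{monotone}) and (\ref{gradient}), immediately to the left of any point $x$ of the window there is an interval of length $\gtrsim b(x)$ on which $a\ge a(x)$ and $b\ge b(x)/2$. The bound $\|kab\|_1\lesssim1$, on a slightly larger window, then implies $kab^2\lesssim1$. Similarly $ka^2b\lesssim1$. It follows that $m\lesssim\epsilon$, $kab\lesssim1/\epsilon$, $kab|v|\lesssim1$ and $mv^2\lesssim\epsilon^3$. In view of Eq.~(\ref{slope}), within the window
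\begin{equation}
m\lesssim\epsilon,\qquad \|m\|_1\lesssim\epsilon^2,\qquad kab\lesssim\frac{1}{\epsilon+|x-x_*|} .
\label{pointwise}
\end{equation}
At the edge of the window $b(X,1)\gtrsim1$ for all $k$. For large $k$ this follows from $\mathcal B(X)>0$, and for bounded $k$ from $b\ge S_Bb_{\rm in}$. Likewise $a(-X,1)\gtrsim1$. Monotonicity and Eq.~(\ref{similarity}) then give
\begin{equation}
b\gtrsim1\ \ {\rm for}\ x\ge X,\qquad a\gtrsim1\ \ {\rm for}\ x\le-X,\qquad 0<t\le1 .
\label{outside}
\end{equation}
In particular $kab\le kb_0a(X)\lesssim b(X)^{-2}\lesssim1$ for $x>X$ at $t=1$, and the same bound holds for $x<-X$.

We now magnify the neighborhood of $x_*$. Define the width
\begin{equation}
w(t)=\left(\frac{K_AK_B}{kJ}\right)^{1/3}t^{\gamma/6}
\label{width}
\end{equation}
and, at $t=1$, the function $G_k(z)=K_Aa(x_*+wz)/(Jw)$. Since $v(x_*+wz)/(Jw)\to-z$ locally uniformly, Eq.~(\ref{caputo}) reads
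\begin{equation}
G_k''=G_k\,[G_k+z+o(1)]+\frac wJ\,\mathcal Da .
\end{equation}
By Eq.~(\ref{Lp}) and H\"older's inequality, the $L^1$ norm of the last term over a bounded range of $z$ is $O(w^{1-1/p})$. The $G_k$ are locally bounded and have bounded slopes, by Eqs.~(\ref{pointwise}) and (\ref{gradient}). They therefore have limit points, and each of these satisfies
\begin{equation}
G''=G\,(G+z),\qquad 0\le G(z)-\max(-z,0)\le{\rm const}.
\label{GR}
\end{equation}
This is the equation of G\'alfi and R\'acz~\cite{galfi}. The difference $f$ of two solutions is bounded and obeys $f''=(G_1+G_2+z)f$, so that $(f^2)''\ge2|z|f^2$. A bounded convex function is constant, and hence $f=0$. The solution is thus unique, and $G_k\to G$.

We record some properties of $G$ for later use. Uniqueness implies $G(-z)=G(z)+z$, so
\begin{equation}
F(z)\equiv G''(z)=G(z)\,G(-z)
\end{equation}
is even. It is positive, since a zero of $G$ would be a double zero and would force $G\equiv0$. For $z>0$ we have $G''\ge zG$, and the maximum principle gives $G\le G(0)\,{\rm Ai}(z)/{\rm Ai}(0)$. Thus $F$ and $F'$ decay faster than exponentially, and $\int F\,dz=1$. Finally, $g=G+z/2$ is even, positive and strictly convex, and $F'''=2gF'+6g'F$. Hence $F'$ cannot have a nonnegative maximum in $z>0$. As it vanishes at zero and at infinity, $F'<0$ for $z>0$.

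So far the profile is centered at $x_*$, and we know only that $\zeta(k)\equiv|x_*-K_f|\to0$. The reaction term depends on how the zone moves over distances of order $w$, so we must show that $\zeta=o(w)$. For $K_A=K_B$ this is immediate, since then $v=V$. For the general case let
\begin{equation}
h=\sup_{k/2\le k'\le k}\zeta(k') .
\end{equation}
By Eq.~(\ref{similarity}), the zero of $v$ lies within $h$ of $x_f(t)$ for $1/2\le t\le1$.

We use Eq.~(\ref{identity}) with $x_0=K_f$, $f=d$, $f_0=0$ and $E=u-U-\beta_0d$. We multiply it by $(1+\ell s)^{-2}$, where $0<\ell<1$ will be chosen later, and invert the transform at $t=1$. On the left this averages $d(K_f,1-r)$ with the weight $r\ell^{-2}e^{-r/\ell}$, which by Eq.~(\ref{timesup}) gives $v(K_f,1)+O(\ell^{1/2})$. On the right we need the inverse transform of $s^\nu e^{-ys^\nu}(1+\ell s)^{-2}$ at time $r$. Moving the contour to the rays $\arg s=\pm3\pi/4$ bounds it by a constant times
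\begin{equation}
\int_0^\infty d\sigma\,\frac{\sigma^\nu e^{-(r\sigma+y\sigma^\nu)/3}}{(1+\ell\sigma)^2}
\lesssim\left(\ell+r+y^{1/\nu}\right)^{-1-\nu}.
\end{equation}
With Eq.~(\ref{slope}) we therefore have
\begin{equation}
\zeta\lesssim\ell^{1/2}+\int_0^1dr\int_{-\infty}^\infty dx\,
\frac{|E(x,1-r)|}{\left(\ell+r+|x-K_f|^{1/\nu}\right)^{1+\nu}} .
\label{zeta}
\end{equation}

We estimate the integral region by region. Outside the window $E$ is a multiple of the concentration of the minority species. Thus $|E|\lesssim ab$ by Eq.~(\ref{outside}), and the contribution is $O(\epsilon^3)$ by Eq.~(\ref{total}). Inside the window we use Eq.~(\ref{algebra}) to write
\begin{equation}
E=\left(K_A^{-1}-K_B^{-1}\right)m+E_1,\qquad E_1=\beta(v)-\beta(V)-\beta_0d,\qquad |E_1|\lesssim|d| .
\end{equation}
The range $r>1/2$ contributes $O(\epsilon^{3/2})$, by Eq.~(\ref{energy}) and the Schwarz inequality. For $r<1/2$ the term in $m$ contributes $O(\epsilon^2\ell^{-\nu})$, by Eq.~(\ref{pointwise}). The term $E_1$ vanishes outside the smallest interval containing $K_f$ and the zeros of $v$ and $V$. This interval has length $\lesssim h+r$, and on it $|v|+|V|\lesssim h+r$. Hence
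\begin{equation}
\|E_1\|_1\lesssim\min\left\{(h+r)^2,\ (h+r)^{1/2}\|d\|_2\right\}.
\end{equation}
Put $r_0=\max(h,\epsilon^{3/4})$. For $r<r_0$ the first bound gives a contribution $O(h^2\ell^{-\nu}+r_0^{2-\nu})$. For $r>r_0$ the second bound, the Schwarz inequality in $r$ and Eq.~(\ref{energy}) give $O(r_0^{-\nu}\epsilon^{3/2})$, which is also $O(r_0^{2-\nu})$. Altogether
\begin{equation}
\zeta\lesssim\ell^{1/2}+(\epsilon+h)^2\ell^{-\nu}+r_0^{2-\nu}.
\end{equation}
The choice $\ell^{1/2+\nu}=(\epsilon+h)^2$ turns this into
\begin{equation}
\zeta\lesssim\epsilon^\kappa+h^\kappa,\qquad
\kappa=\min\left\{\frac{2}{1+\gamma},\ \frac{3(4-\gamma)}{8}\right\},\qquad 1<\kappa<\frac32 .
\end{equation}
Since $h\to0$ and $\kappa>1$, we have $\zeta\le{\rm const}\,k^{-\kappa/3}+h/2$ for all $k$ beyond some $k_1$. The supremum $Z$ of $k'^{\kappa/3}\zeta(k')$ over $k_1/2\le k'\le k$ then obeys $Z\le{\rm const}+2^{\kappa/3-1}Z$, and so it is bounded independently of $k$. This proves $\zeta\lesssim\epsilon^\kappa=o(w)$.

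We can now replace $x_*$ by $K_f$ and return to the original variables. With $z=[x-x_f(t)]/w(t)$, the result is that as $t\to\infty$
\begin{equation}
a=\frac{Jw}{K_At^{\gamma/2}}\,[G(z)+o(1)],\qquad
b=\frac{Jw}{K_Bt^{\gamma/2}}\,[G(-z)+o(1)],\qquad
kab=\frac{J}{w\,t^{\gamma/2}}\,[F(z)+o(1)] .
\label{inner}
\end{equation}
Here and below $o(1)$ is uniform for bounded $z$. Thus $\alpha=\gamma/6$ and $\theta=\gamma/3$ for all values of the parameters.

\subsection{Reaction term and resultant scaling}
\label{reaction}

Equation (\ref{rate}) involves the whole history of $kab$, so we need a bound valid for all $x$ and all $t>0$. It is
\begin{equation}
kab\lesssim t^{-\gamma}\min\left\{(kt^\gamma)^{1/3},\ 1+\frac{1}{|xt^{-\nu}-K_f|}\right\}.
\label{global}
\end{equation}
By Eq.~(\ref{similarity}) it suffices to check this at $t=1$. For bounded $k$ it follows from $kab\le ka_0b_0$. For large $k$ it follows from Eq.~(\ref{pointwise}), the bound after Eq.~(\ref{outside}), and $\zeta\lesssim\epsilon$.

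Consider first a front at rest, $\Delta=0$. Equation (\ref{global}) gives $kab\lesssim k^{1/3}t^{-2\gamma/3}$, which is integrable at $t=0$. Dominated convergence allows us to insert Eq.~(\ref{inner}) into Eq.~(\ref{rate}), and
\begin{equation}
c=\frac{Jt^{\gamma/2}}{w}\left[\frac{1}{\Gamma(\gamma)}\int_0^1dr\,
\frac{F(zr^{-\gamma/6})}{(1-r)^{1-\gamma}\,r^{2\gamma/3}}+o(1)\right].
\label{crest}
\end{equation}
The product grows as $t^{\gamma/3}$, which is the time-integrated form of $\mu=1-\gamma/3$.

For a moving front, $\Delta>0$, the zone passes a given point in the time
\begin{equation}
\tau(t)=\frac{w}{dx_f/dt}=\frac{2w\,t^{1-\gamma/2}}{\gamma K_f}\propto t^{1-\gamma/3}.
\label{tau}
\end{equation}
We again set $t=1$, so that $w$ and $\tau$ are both of order $\epsilon$, and take $x=K_f+wz$. At times $t'<1/2$ this point is far ahead of the front and Eq.~(\ref{global}) gives $kab\lesssim t'^{-\gamma}$. These times contribute $O(1)$ to $c$. For later times we write $t'=1-\tau y$, and let $F_k(y)$ be the value of $wkab/J$ at $(x,t')$. Then
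\begin{equation}
c(x,1)=\frac{J\tau^\gamma}{w\,\Gamma(\gamma)}\int_0^{1/(2\tau)}dy\,y^{\gamma-1}F_k(y)+O(1).
\end{equation}
For fixed $y$, Eq.~(\ref{inner}) shows that $F_k(y)\to F(z+y)$. For large $k$ we also have $xt'^{-\nu}-K_f\ge w(z+y/2)$, so Eq.~(\ref{global}) gives $F_k(y)\lesssim1/(1+y)$ over the whole range of integration. Because $\gamma<1$, dominated convergence applies and the prefactor $\tau^\gamma/w$ diverges. In the original variables we conclude that
\begin{equation}
c=\frac{J\tau^\gamma}{w\,t^{\gamma/2}}\,[\hat c(z)+o(1)],\qquad
\hat c(z)=\frac{1}{\Gamma(\gamma)}\int_0^\infty dy\,y^{\gamma-1}F(z+y) .
\label{cmoving}
\end{equation}
The amount of product at the front therefore grows as $t^{\gamma(1-\gamma)/3}$.

The scaling function of the reaction term is
\begin{equation}
\hat R(z)=-\hat c\,'(z)=\frac{1-\gamma}{\Gamma(\gamma)}\int_0^\infty dy\,\frac{F(z)-F(z+y)}{y^{2-\gamma}} .
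\label{Rhat}
\end{equation}
Indeed, during a time $\delta\tau$ the coordinate $z$ of a fixed point decreases by $\delta+o(1)$, while the prefactor in Eq.~(\ref{cmoving}) changes by a factor $1+o(1)$. For every fixed $\delta>0$, however small, it follows that
\begin{equation}
\frac{1}{\delta\tau}\int_t^{t+\delta\tau}dt'\,R_\gamma(x,t')
=\frac{J\tau^{\gamma-1}}{w\,t^{\gamma/2}}\left[\frac1\delta\int_{z-\delta}^zdz'\,\hat R(z')+o(1)\right].
\label{Raverage}
\end{equation}

When $K_A=K_B$ no average is needed. Marchaud's formula for the derivative of order $1-\gamma$ gives
\begin{equation}
R_\gamma(x,1)=\frac{J\tau^{\gamma-1}}{w}\,\frac{1-\gamma}{\Gamma(\gamma)}
\int_0^\infty dy\,\frac{F_k(0)-F_k(y)}{y^{2-\gamma}},
\end{equation}
with $F_k(y)=0$ for $y>1/\tau$. For $y\le1$ both concentrations are $O(\epsilon)$, and by the second line of Eq.~(\ref{timesup}) they change by $O(\epsilon y)$. Hence $|F_k(0)-F_k(y)|\lesssim y$. For $1<y<1/(2\tau)$ the function $F_k$ is bounded, and its values at larger $y$ contribute $O(1)$ to $R_\gamma$. Dominated convergence then yields
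\begin{equation}
R_\gamma=\frac{J\tau^{\gamma-1}}{w\,t^{\gamma/2}}\,[\hat R(z)+o(1)]\qquad(K_A=K_B).
\label{Rpoint}
\end{equation}

In both Eq.~(\ref{Raverage}) and Eq.~(\ref{Rpoint}) the fractional operator supplies a factor $\tau^{\gamma-1}$, where the counting behind Eq.~(\ref{old}) assigns it $t^{\gamma-1}$. Thus $\mu=2\theta+(1-\gamma)(1-\gamma/3)$, and the exponents of a moving front are
\begin{equation}
\alpha=\frac\gamma6,\qquad\theta=\frac\gamma3,\qquad\mu=1-\frac{\gamma(2-\gamma)}{3} .
\label{exponents}
\end{equation}
The shape of the reaction term changes too. It is positive for $z\ge0$, because $F'<0$ ahead of the front. Behind the front the rapid decay and unit area of $F$ give
\begin{equation}
\hat c(z)\simeq\frac{|z|^{\gamma-1}}{\Gamma(\gamma)},\qquad
\hat R(z)\simeq-\frac{1-\gamma}{\Gamma(\gamma)}\,|z|^{\gamma-2},\qquad z\to-\infty .
\label{tails}
\end{equation}
The reaction term thus has a \emph{negative} algebraic tail. Since $\hat c$ vanishes at both ends, the negative and positive parts of $\hat R$ have equal areas.

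\subsection{Wake of the front}
\label{wakesec}

The memory also affects the reactants in the region swept by the front. At $t=1$ and for $0<x<K_f$ we write Eq.~(\ref{caputo}) as $kab=K_Bb_{xx}-\mathcal Db$. Here $b\to0$, so $b_{xx}\to0$ as a distribution. Equation (\ref{timeL1}) and dominated convergence give $\mathcal Db\to\mathcal Db_\infty$ in $L^1$. This limit does not vanish, because the point held $B$ in the past. By Eq.~(\ref{marchaud}) it equals $-\Omega(x)$, where
\begin{equation}
\Omega(\xi)=\frac{1}{\Gamma(1-\gamma)}\left[b_0+\gamma\int_0^{(\xi/K_f)^{1/\nu}}dr\,
\frac{\mathcal B(\xi r^{-\nu})}{(1-r)^{1+\gamma}}\right].
\end{equation}
The nonnegative functions $kab$ therefore converge to $\Omega$ as measures. Since $a\to\mathcal A>0$ locally uniformly, $kb$ converges to $\Omega/\mathcal A$ in the same sense. As $kb$ is monotone and the limit is continuous, the convergence is in fact locally uniform. Hence, as $t\to\infty$ with $\xi=xt^{-\gamma/2}$ fixed,
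\begin{equation}
kab\simeq\frac{\Omega(\xi)}{t^\gamma},\qquad b\simeq\frac{\Omega(\xi)}{k\,\mathcal A(\xi)\,t^\gamma},\qquad0<\xi<K_f .
\label{wake}
\end{equation}

\section{Comparisons with earlier results}
\label{comparisons}

The exponent $\mu$ was tested in the simulations of Ref.~\cite{yal} through the growth of the product at the origin. The two species had equal mobilities and concentrations, so the front was at rest, and the growth found there, close to $t^{\gamma/3}$, is consistent with Eq.~(\ref{crest}). The numerical integration of a moving front in Ref.~\cite{ly} followed its position but not the size of $R_\gamma$. For the value $\gamma=1/2$ used there, Eq.~(\ref{exponents}) gives $\mu=3/4$ in place of $5/6$. The failure of the substitution $t\to t^\gamma$ is plainest for the product. A moving diffusive front deposits it at an asymptotically constant concentration~\cite{galfi,magnin}, and no change of the time variable turns a constant into $t^{\gamma(1-\gamma)/3}$.

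Reference~\cite{ly} also argues that the distance between the maximum of $ab$ and the equimolar point grows as $t^{\gamma/6}$. Equation (\ref{global}) confines the maximum to bounded $z$, and $F$ is largest only at $z=0$, so the maximum lies at $x_f+o(w)$. The equimolar point lies at $x_f+z_0w+o(w)$, where $K_BG(z_0)=K_AG(-z_0)$. The distance is therefore of order $t^{\gamma/6}$ when $K_A\neq K_B$, but it is $o(t^{\gamma/6})$ in the case $K_A=K_B$ considered there.

For $K_A=K_B$ the function $\mathcal M$ vanishes, and Eq.~(\ref{front}) reduces to the exact relation of Refs.~\cite{yal,ly}. For general coefficients, Koszto{\l}owicz and Lewandowska~\cite{kl} obtained an equation that in our notation reads
\begin{equation}
\frac{H(-K_f/\sqrt{K_A})}{N(-K_f/\sqrt{K_A})}
=\frac{\sqrt{K_A}\,a_0}{\sqrt{K_B}\,b_0}\;\frac{H(K_f/\sqrt{K_B})}{N(K_f/\sqrt{K_B})} .
\label{KL}
\end{equation}
It rests on continuing the profile of $A$ analytically from $x<0$ up to the front. The true profile is not analytic at the origin: by Eq.~(\ref{marchaud}), $V_{xx}=\mathcal DU$ jumps there by $(a_0+b_0)t^{-\gamma}/\Gamma(1-\gamma)$. The discrepancy can be seen already for $K_A=K_B=1$. The series (\ref{wright}) then show that the value of $a_0/b_0$ given by Eq.~(\ref{KL}) exceeds the exact value $2/H(K_f)-1$ by
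\begin{equation}
\frac{K_f^2}{\Gamma(1-\gamma)}+O(K_f^3).
\end{equation}
Equation (\ref{KL}) is thus not exact for any $0<\gamma<1$, although in this example its error is small for a slow front.

In Ref.~\cite{kl} the position and width of the reaction zone are defined by the mean and variance of $kab$. For a moving front these moments do not isolate the zone. By Eqs.~(\ref{inner}) and (\ref{wake}), the zone and the wake each contribute an amount of order $t^{-\gamma/2}$ to $\int kab\,dx$. As a function of $\xi$, moreover, $t^\gamma kab$ has a bounded integral over the window and is bounded outside it. Its variance in $\xi$ therefore stays away from zero, and the width so defined grows at least as fast as $t^{\gamma/2}$. The exponent $\gamma/6$ must be measured locally, for instance from the width at half height.

Related effects of memory are known in other settings. In fractional Stefan problems the equation behind the interface depends on when the interface passed~\cite{kubica}. For reaction-subdiffusion waves of constant speed, the fractional time derivative becomes a one-sided derivative in the comoving coordinate and produces algebraic tails~\cite{nv}. Equations (\ref{Rhat}) and (\ref{wake}) are the counterparts of these effects for the $A+B\to C$ front.

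\section{End notes}
\label{endnotes}

We have derived the long-time structure of the reaction-subdiffusion front directly from the fractional equations, for any $0<\gamma<1$ and any positive $K_A$, $K_B$, $a_0$ and $b_0$. The reactant concentrations in the reaction zone follow the diffusive scaling with $t\to t^\gamma$. The product and the reaction term do so only when $\sqrt{K_A}\,a_0=\sqrt{K_B}\,b_0$. In every other case the passage time $\tau$ enters, and $\mu$ is quadratic in $\gamma$.

For a moving front we have obtained the reaction term pointwise when $K_A=K_B$, and otherwise as an average over an arbitrarily small fixed fraction of $\tau$. For a front at rest we have obtained its time integral. The proofs do not cover $\gamma=1$, an immobile reactant, or species with different exponents.

Finally, these are statements about the mean field equations (\ref{model}), and one of them points to a limitation of that model. An irreversible reaction cannot proceed at a negative rate, so Eq.~(\ref{tails}) shows that $k\,{}_0D_t^{1-\gamma}(ab)$ cannot be the literal production rate behind a moving front. Other ways of coupling reaction to subdiffusion lead to different equations~\cite{froemberg}. Particle simulations with unequal initial concentrations, compared with Eqs.~(\ref{front}), (\ref{cmoving}) and (\ref{wake}), would test the present model in a way that the symmetric front cannot.

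\end{document}
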